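\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newenvironment{mydef}{\par\smallskip{\bf Definition.}}{\par\smallskip}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{pro}[thm]{\bf Proposition}
\newtheorem{lemma}[thm]{\bf Lemma}

\newcommand{\mP}{{\mathbb P}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\we}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\GL}{GL}

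\begin{document}

\title{Ideals of $2\times2$ minors and the defining ideal of blowups of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13C40, 13D02, Secondary: 13A30, 14E25.}

\begin{abstract}
Let $Z\subset\mP^n$ have ideal $I$ of regularity $r$, and embed the blowup of $\mP^n$ along $Z$ by the forms of degree $t$ in $I$. For every finite set $Z$ and every $t\ge r+1$, we prove that the defining ideal is generated by the $2\times2$ minors of one explicit matrix of linear forms, and that the coordinate ring is Koszul and has property $N_3$. In the plane, these minors define the blowup for no smaller $t$. We extend the determinantal description to local complete intersections of any dimension. There the bound $r+1$ fails: for smooth curves and surfaces the optimal bound is $t\ge(3r-1)/2$ for each $r\ge2$.
\end{abstract}
\maketitle

\setcounter{section}{-1}
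\section{Introduction.}

A factorization of a very ample line bundle gives a matrix of linear forms whose $2\times2$ minors vanish on the embedded variety. It is a classical problem to decide when these minors generate its ideal. We study this problem for blowups of projective space.

Let $Z\subset\mP^n$ ($n\ge2$) be a nonempty proper closed subscheme, with saturated ideal $I=\oplus_t I_t\subset R=\kk[x_0,\ldots,x_n]$, and let $r=\reg I$ be the Castelnuovo--Mumford regularity. Let $J_t$ be the kernel of $\Sym(I_t)\to\kk[I_t]\subset R$, and let $\Lambda_t\subset\mP(I_t)$ be the variety it defines. For $t\ge r+1$, $\Lambda_t$ is the blowup of $\mP^n$ along $Z$ (cf. \cite{chtv}). If $F_1,\ldots,F_N$ is a basis of $I_{t-1}$, then the products $x_iF_j$ lie in $I_t$, so they are linear forms on $\mP(I_t)$. They make up an $(n+1)\times N$ matrix
\[ \Omega_t=(x_iF_j), \]
whose ideal of $2\times2$ minors $I_2(\Omega_t)$ is contained in $J_t$.

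When $Z$ consists of $\binom{d+1}{2}$ points of $\mP^2$ in generic position, so that $r=d$, Geramita and Gimigliano \cite{gg} proved that $J_{d+1}=I_2(\Omega_{d+1})$. For the same sets and all $t\ge d+1$, H\`a \cite[Theorem 0.2]{ha} described $J_t$ by the $2\times2$ minors of a three-dimensional box-shaped matrix, of which $\Omega_t$ is essentially one flattening. Bernardi \cite{be} carried H\`a's method over to any number of general points in the plane, and to certain Cohen--Macaulay subvarieties of codimension two. Some determinantal space curves had been treated by Gimigliano and Lorenzini \cite{gl}. All of these results use a Hilbert--Burch matrix of a special shape. In another direction, Sidman and Smith \cite{ss} proved that every sufficiently ample line bundle on a connected projective scheme is presented by $2\times2$ minors. This does not cover our line bundles, which for smooth $Z$ of codimension at least two have degree one on the lines contracted by the blowup, however large $t$ is. The Koszul property of $\kk[I_t]$ has been studied for complete intersections (\cite{chtv}, \cite{cc}) and for linearly presented perfect ideals of height two (\cite{akm}).

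Our first result needs no assumption on the number of points, on their position, or on $n$.

\begin{thm}[Theorems \ref{2-finite}, \ref{2-koszul} and Proposition \ref{2-plane}]
Let $Z\subset\mP^n$ be a zero-dimensional scheme.
\begin{enumerate}
\item[(a)] For $t\ge r+1$, we have $J_t=I_2(\Omega_t)$ if and only if $Z$ is a local complete intersection. In particular, equality holds for every finite set of points.
\item[(b)] In that case $\kk[I_t]$ is a Koszul algebra with property $N_3$.
\item[(c)] If $Z$ is a finite set in $\mP^2$ and $I_t$ is very ample on the blowup, then $J_t=I_2(\Omega_t)$ if and only if $t\ge r+1$.
\end{enumerate}
\end{thm}

Here property $N_3$ means that $J_t$ is generated by quadrics and that its first and second syzygies are linear.

For a local complete intersection $Z$ of any dimension, let $\delta(Z)$ be the largest dimension of a component of codimension at least $3$, with $\delta(Z)=0$ if there is none. Put
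\[ \varepsilon(Z)=\begin{cases}\delta(Z)-1&\text{if $Z$ is smooth and $\delta(Z)\ge2$,}\\ \delta(Z)&\text{otherwise.}\end{cases} \]
Our main result is the following.

\begin{thm}[Theorem \ref{2-main}] \label{0-main}
If $Z\subset\mP^n$ is a local complete intersection and
\begin{equation}\label{bound}
t\ge\max\Big\{r+1,\ r+\varepsilon(Z)\,\frac{r-1}{2}\Big\},
\end{equation}
then $J_t=I_2(\Omega_t)$.
\end{thm}

Thus $t\ge r+1$ suffices for all local complete intersections of codimension two. One would like it to suffice for every smooth $Z$. This is false, even if one allows other matrices.

\begin{thm}[Theorem \ref{2-sharp}]
For all $r\ge2$ and $\delta\ge1$ there is a smooth irreducible variety $Z$ of dimension $\delta$ and regularity $r$ with the following property. If $r\le t<(3r-1)/2$, then $J_t$ is not generated by the $2\times2$ minors of any collection of matrices or box-shaped matrices of linear forms.
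\end{thm}

So \eqref{bound} is optimal for smooth curves and smooth surfaces, for every $r\ge2$. We do not determine the optimal bound for smooth varieties of dimension $\delta\ge3$. Our results place it between $(3r-1)/2$ and $r+(\delta-1)(r-1)/2$.

The proofs identify $J_t/I_2(\Omega_t)$ with part of the torsion of a symmetric algebra, which is bounded in Section 1. The use of powers of a resolution for such purposes is not new. Symmetric powers of complexes go back to Weyman \cite{we}. The spectral sequence of Lemma \ref{1-linear} is used by Eisenbud, Huneke and Ulrich \cite{ehu}, who apply it to the torsion of symmetric algebras of $\mm$-primary ideals, and by Chardin \cite{ch}. Bounds for powers of ideals of curves and surfaces, related to Proposition \ref{1-vanishing}, appear in \cite{ch}, \cite{niu} and \cite{ehl}. Our proof of the Koszul property follows the strategy of \cite{chtv} and \cite{cc}. The examples are built from submaximal minors of symmetric matrices, an instance of which Conca \cite{co} observed to have a linear resolution and a square without one.

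Throughout, $\kk$ is algebraically closed of characteristic $0$, $\mm=(x_0,\ldots,x_n)$, and $\cI$ is the ideal sheaf of $Z$. We freely use that $I_{\ge e}$ has a linear resolution for $e\ge\reg I$ (\cite{eg}).

\section{Symmetric powers of a linear resolution.}

\begin{center}
{\bf Linear complexes}
\end{center}

\begin{lemma}\label{1-linear}
Let $C$ be a bounded complex of finitely generated graded free modules over a polynomial ring with irrelevant ideal $\mm$. Suppose that $C_j=0$ for $j<0$ and that $C_j$ is generated in degree $a+j$. Write $H_j=H_j(C)$.
\begin{enumerate}
\item[(a)] Suppose that $i=0$ or $p\le1$. If $m>a+i-p$ and $H^{p+q+1}_\mm(H_{i+q})_m=0$ for all $q\ge1$, then $H^p_\mm(H_i)_m=0$.
\item[(b)] If $m\ge a$ and $\dim H_q\le2$ for all $q\ge1$, then $H^0_\mm(H_0)_m$ maps onto $H^2_\mm(H_1)_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the number of variables. The local hypercohomology ${\mathbb H}^e_\mm(C)$ is a subquotient of $H^v_\mm(C_{v-e})$, so it vanishes in degrees greater than $a-e$. Consider the spectral sequence
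\[ E_2^{p,-i}=H^p_\mm(H_i)\Rightarrow{\mathbb H}^{p-i}_\mm(C). \]
The differentials leaving $E^{p,-i}$ land in subquotients of the modules $H^{p+q+1}_\mm(H_{i+q})$, $q\ge1$. In (a) they vanish in degree $m$, no differential enters $E^{p,-i}$, and the limit is zero in degree $m$. In (b), the term $E^{2,-1}$ has zero limit in degree $m$, the differentials leaving it vanish, and the only differential entering it comes from $E_2^{0,0}$.
\end{proof}

\begin{mydef}
Let $F$ be a complex of locally free modules in nonnegative degrees. The symmetric group acts on $F^{\otimes s}$ with the usual signs. The {\it symmetric power} $S^sF$ is the direct summand on which it acts trivially.
\end{mydef}

The sum $\oplus_sS^sF$ is the free graded-commutative algebra on $F$, and $H_0(S^sF)=\Sym^sH_0(F)$. A homotopy equivalence $F\to F'$ induces isomorphisms on the homology of the tensor powers, hence of the symmetric powers. In particular, if $\cF$ is a locally free resolution of $\cI$, then the higher homology sheaves of $\cF^{\otimes s}$ and $S^s\cF$ are supported on $Z$.

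\begin{center}
{\bf Local complete intersections}
\end{center}

We first treat the universal case. Let $U$ be a vector space of dimension $c\ge1$, let $P=\Sym U$, and let $\nn=UP$. The Koszul complex gives a $\GL(U)$-equivariant linear resolution $K$ of $\nn$, with $K_j=P\otimes\we^{j+1}U$. For a partition $\lambda$ we write $[\lambda]$ for the corresponding Schur module of $U$.

\begin{lemma}\label{1-model}
Let $s,q\ge1$, and let $C$ be $K^{\otimes s}$ or $S^sK$.
\begin{enumerate}
\item[(a)] $H_q(C)$ is concentrated in degree $s+q$, and the natural map $H_q(C)\to C_q\otimes_P\kk$ is injective.
\item[(b)] $\Sym^s\nn=\nn^s$. If $c\le2$, then $H_q(S^sK)=0$.
\item[(c)] We have $H_q(K^{\otimes2})=\we^{q+2}U$, and
\[ H_1(S^2K)=\we^3U,\qquad H_2(S^2K)=0,\qquad H_2(S^3K)=[2,1,1,1]. \]
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf (a)} The higher homology of $C$ has finite length, so Lemma \ref{1-linear}(a) with $p=0$ shows that $H_q(C)$ vanishes in degrees greater than $s+q$. Since $C_q$ is generated in degree $s+q$ and has no boundaries there, $H_q(C)$ is the space of cycles of that degree.

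{\bf (b)} The kernel of $\Sym^s\nn\to\nn^s$ has finite length. It is zero in degree $s$, and Lemma \ref{1-linear}(a) shows that it is zero in higher degrees. If $c=1$, then $K=K_0$. If $c=2$, then $K_1$ has rank one, and $\oplus_sS^sK$ is the Koszul complex of one nonzero element of a polynomial ring.

{\bf (c)} First, $\Tor_q(\nn,\nn)=\Tor_{q+2}(\kk,\kk)=\we^{q+2}U$. Next, by (a) and (b), the strands of $S^2K$ in degree $3$ and of $S^sK$ in degree $s+2$ give exact sequences
\[ 0\to H_1(S^2K)\to U\otimes\we^2U\to U\otimes S^2U\to S^3U\to0, \]
\begin{multline*}
0\to H_2(S^sK)\to\big(S^{s-1}U\otimes\we^3U\big)\oplus\big(S^{s-2}U\otimes\we^2\we^2U\big)\\
\to U\otimes S^{s-1}U\otimes\we^2U\to S^2U\otimes S^sU\to S^{s+2}U\to0.
\end{multline*}
The first gives $H_1(S^2K)=\we^3U$. In the second we use Pieri's rule and $\we^2\we^2U=[2,1,1]$. For $s=2$ the three middle terms are
\[ 2[2,1,1]+[1^4],\qquad [3,1]+[2,2]+2[2,1,1]+[1^4],\qquad [4]+[3,1]+[2,2]. \]
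For $s=3$ they are
\begin{gather*}
2[3,1,1]+[2,2,1]+2[2,1,1,1],\\
[4,1]+[3,2]+2[3,1,1]+[2,2,1]+[2,1,1,1],\qquad [5]+[4,1]+[3,2].
\end{gather*}
Taking alternating sums gives the result.
\end{proof}

Now let $Y\subset\mP^n$ be a connected local complete intersection of codimension $c$, with conormal bundle $\cN=\cI_Y/\cI_Y^2$. For $s\ge2$ put
\[ \cG_s=\we^2\cN\otimes\cN^{\otimes(s-2)}. \]
For local sections $f,g,h$ of $\cI_Y$, the element $f(g\wedge h)$ of $\we^2\cI_Y$ is symmetric in $f,g$ and skew in $g,h$, so it is zero. Hence $\we^2\cI_Y=\we^2\cN$, and therefore
\begin{equation}\label{summand}
\cG_s=\we^2\cI_Y\otimes\cI_Y^{\otimes(s-2)}\ \text{ is a direct summand of }\ \cI_Y^{\otimes s}.
\end{equation}

\begin{lemma}\label{1-global}
Let $\cF$ be a finite locally free resolution of $\cI_Y$, and let $s,q\ge1$. Then $\Sym^s\cI_Y=\cI_Y^s$. The sheaves $\cH_q(\cF^{\otimes s})$ and $\cH_q(S^s\cF)$ are the vector bundles on $Y$ associated to $\cN$ by the representations $H_q(K^{\otimes s})$ and $H_q(S^sK)$. Both are direct summands of a finite direct sum of copies of $\cG_{s+q}$.
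\end{lemma}

\begin{proof}
At a point $y\in Y$, a regular sequence $f_1,\ldots,f_c$ generating $\cI_Y$ defines a flat map $P\to\cO_{\mP^n,y}$, and $\cF_y$ is homotopy equivalent to $K\otimes_P\cO_{\mP^n,y}$. Thus $\Sym^s\cI_Y=\cI_Y^s$ by Lemma \ref{1-model}(b).

Let ${\mathcal C}$ be $\cF^{\otimes s}$ or $S^s\cF$, and let $C$ be the corresponding power of $K$. There are canonical isomorphisms
\[ \cH_j(\cF\otimes\cO_Y)={\mathcal Tor}_{j+1}(\cO_Y,\cO_Y)=\we^{j+1}\cN, \]
given in the frame $f_1,\ldots,f_c$ by the Koszul complex. These sheaves are locally free on $Y$. By the K\"unneth formula, $\cH_q({\mathcal C}\otimes\cO_Y)$ is therefore the bundle associated to $\cN$ by the representation $C_q\otimes_P\kk$. By flatness, in the same frame the canonical map
\[ \cH_q({\mathcal C})\to\cH_q({\mathcal C}\otimes\cO_Y) \]
is the inclusion of Lemma \ref{1-model}(a) tensored with $\cO_{Y,y}$. So it identifies $\cH_q({\mathcal C})$ with the subbundle associated to the subrepresentation $H_q(C)$.

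Finally, $C_q\otimes_P\kk$ is a summand of the sum of the representations $\we^{j_1+1}U\otimes\cdots\otimes\we^{j_s+1}U$ with $\sum j_i=q$. In each of these some $j_i$ is positive, so it is a summand of $\we^2U\otimes U^{\otimes(s+q-2)}$. The last assertion follows by complete reducibility.
\end{proof}

\begin{center}
{\bf Vanishing theorems}
\end{center}

Each higher homology sheaf of a tensor power is built from summands of a higher tensor power. This allows an induction.

\begin{pro}\label{1-vanishing}
Let $Y$ be a connected local complete intersection of dimension $\delta$ with $r$-regular ideal sheaf. For $s\ge2$ and $p\ge1$,
\[ H^p(Y,\cG_s(m))=0\quad\text{if}\quad m\ge sr-p+(r-1)\max\{0,\delta-p-1\}. \]
\end{pro}

\begin{proof}
We use descending induction on $p$, for all $s$ at once. The case $p>\delta$ is trivial. Let $F$ be the linear resolution of $(I_Y)_{\ge r}$, with sheafification $\cF$, and let $C=F^{\otimes s}$. By \eqref{summand} it is enough to show that
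\[ H^p(\cI_Y^{\otimes s}(m))=H^{p+1}_\mm(H_0(C))_m=0. \]
Since $m>sr-(p+1)$, Lemma \ref{1-linear}(a) reduces this to the vanishing of $H^{p+q+1}(\cH_q(\cF^{\otimes s})(m))$ for $q\ge1$. By Lemma \ref{1-global} it suffices that $H^{p+q+1}(\cG_{s+q}(m))=0$, and we may assume $q\le\delta-p-1$. By induction, this group vanishes when $m$ is at least
\begin{multline*}
(s+q)r-(p+q+1)+(r-1)\max\{0,\delta-p-q-2\}\\
=sr-p-1+(r-1)\max\{q,\delta-p-2\}.
\end{multline*}
Our hypothesis on $m$ implies this.
\end{proof}

For smooth varieties, the top cohomology can be bounded more tightly.

\begin{lemma}\label{1-smooth}
Let $Y$ be smooth and connected of dimension $\delta\ge2$, with $r$-regular ideal sheaf.
\begin{enumerate}
\item[(a)] $H^\delta(Y,\we^{\delta+2}\cN(m))=0$ for $m\ge4r-2$.
\item[(b)] If $\delta=2$, then $H^2(Y,\cN\otimes\we^4\cN(m))=0$ for $m\ge(9r-3)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
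We may assume $c\ge\delta+2$, since otherwise the bundles are zero. Let $\Gamma$ be the intersection of $Y$ with $\delta-1$ general hyperplanes. It is a smooth connected curve, say of degree $d$ and genus $g$. In the linear space cut out by the hyperplanes, it has conormal bundle $\cN|_\Gamma$ and $r$-regular ideal sheaf. By the restriction sequences and Serre vanishing, a vector bundle $\cV$ on $Y$ has $H^\delta(Y,\cV(m))=0$ provided that $H^1(\Gamma,\cV(m'))=0$ for all $m'\ge m+\delta-1$.

The bundle $\cE=\cN^*(-1)|_\Gamma$ is globally generated, of degree $2d+2g-2$. Let $d\mu_1\ge\cdots\ge d\mu_c$ be its Harder--Narasimhan slopes, repeated according to rank. Then
\[ \mu_c\ge0,\qquad \kappa:=\mu_1+\cdots+\mu_c=2+(2g-2)/d. \]
In characteristic $0$, tensor products and exterior powers of semistable bundles are semistable. So the slopes of such constructions applied to $\cE$ are the corresponding sums of the $d\mu_i$.

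A bundle on $\Gamma$ has $H^1=0$ if its minimal slope exceeds $2g-2=d(\kappa-2)$. Conversely, if $H^1=0$, then every quotient has $\chi\ge0$, so the minimal slope is at least $g-1=d(\kappa/2-1)$. We apply the converse to $\cO_\Gamma(r-2)$, which has $H^1=0$ by regularity, and to $\we^2\cN(2r-1)|_\Gamma=\we^2\cE^*(2r-3)$, which has $H^1=0$ by Proposition \ref{1-vanishing} for $\Gamma$. With $\rho=r-1$, we get
\begin{equation}\label{slopes}
\kappa\le2\rho,\qquad \mu_1+\mu_2+\kappa/2\le2\rho.
\end{equation}

{\bf (a)} For $m'\ge4r+\delta-3$, the minimal slope of $\we^{\delta+2}\cN(m')|_\Gamma$ is at least
\[ d(m'-\delta-2-\kappa)\ge d(4\rho-1-\kappa)>d(\kappa-2). \]

{\bf (b)} Put $\sigma=2\mu_1+\mu_2+\mu_3+\mu_4+\kappa$. By \eqref{slopes},
\[ \sigma\le2\mu_1+3\mu_2+\kappa\le4\rho+\mu_2\qquad\text{and}\qquad\sigma\le\mu_1+2\kappa\le5\rho-\mu_2. \]
Adding these gives $\sigma\le9\rho/2$. For $m'\ge m+1>3+9\rho/2$, the minimal slope of $\cN\otimes\we^4\cN(m')|_\Gamma$ is $d(m'-5-\sigma+\kappa)>d(\kappa-2)$.
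\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{1-torsion}
Let $Z$ be a local complete intersection, let $t$ satisfy \eqref{bound}, and let $M=I_{\ge t-1}$. Then the natural map $(\Sym^s_RM)_{st}\to H^0(\mP^n,\cI^s(st))$ is bijective for every $s\ge1$.
\end{thm}

\begin{proof}
The case $s=1$ is clear, so let $s\ge2$. The sheaf associated to $\Sym^sM$ is $\cI^s$, so we must show that $H^p_\mm(\Sym^sM)_{st}=0$ for $p=0,1$. Let $F$ be the linear resolution of $M$, with sheafification $\cF$. We apply Lemma \ref{1-linear}(a) to $S^sF$, with $a=s(t-1)$ and $m=st$. It is enough to prove that
\begin{equation}\label{goal}
H^{p+q}\big(Y,\cH_q(S^s\cF)(st)\big)=0\qquad(p=0,1,\ \ q\ge1)
\end{equation}
for each connected component $Y$ of $Z$.

By Lemmas \ref{1-model}(b) and \ref{1-global}, we may assume that $Y$ has codimension at least $3$. Write $\delta=\dim Y\le\delta(Z)$. We may also assume $p+q\le\delta$. The ideal sheaf of $Y$ is $r$-regular. Indeed, $r$-regularity of $\cI$ says that $\cO_Z$ is $(r-1)$-regular and that $R_{r-1}$ maps onto $H^0(\cO_Z(r-1))$, and both properties pass to the direct summand $\cO_Y$.

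By Lemma \ref{1-global} and Proposition \ref{1-vanishing} applied to $\cG_{s+q}$, \eqref{goal} holds whenever
\begin{equation}\label{ineq}
s(t-r)\ge(r-1)\max\{q,\delta-p-1\}.
\end{equation}
Now $s(t-r)\ge2(t-r)\ge\varepsilon(Z)(r-1)$. So \eqref{ineq} can fail only if $Z$ is smooth, $p=0$ and $q=\delta=\delta(Z)\ge2$. Even then it holds if $s(\delta-1)\ge2\delta$. Three cases remain, and in each we identify the homology sheaf by Lemmas \ref{1-model}(c) and \ref{1-global}.

{\bf Case 1.} $s=2$ and $\delta=2$. Here $\cH_2(S^2\cF)=0$.

{\bf Case 2.} $s=2$ and $\delta\ge3$. Here $\cH_\delta(S^2\cF)$ is a summand of $\we^{\delta+2}\cN$, and $2t\ge2r+(\delta-1)(r-1)\ge4r-2$. Lemma \ref{1-smooth}(a) applies.

{\bf Case 3.} $s=3$ and $\delta=2$. Here $\cH_2(S^3\cF)$ is a summand of $\cN\otimes\we^4\cN$, and $3t\ge(9r-3)/2$. Lemma \ref{1-smooth}(b) applies.
\end{proof}

\section{Projective embeddings of blowups.}

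Put $V=R_1$, $W=I_{t-1}$ and $M=I_{\ge t-1}$. Let $T=R\otimes\Sym W$, bigraded so that $V$ has degree $(1,0)$ and $W$ has degree $(0,1)$. For a bigraded $T$-module $L$, write $L_\Delta=\oplus_sL_{(s,s)}$. The ring $B=T_\Delta$ is the coordinate ring of the Segre variety $\mP(V)\times\mP(W)$. It is the quotient of $\Sym(V\otimes W)$ by the $2\times2$ minors of the generic matrix.

\begin{center}
{\bf The defining ideal}
\end{center}

\begin{lemma}\label{2-diagonal}
For any $Z$ and any $t\ge r+1$, there is an isomorphism
\[ \Sym(I_t)/I_2(\Omega_t)\cong\bigoplus_{s\ge0}(\Sym^s_RM)_{st}, \]
compatible with the maps to $R$.
\end{lemma}

\begin{proof}
The module $M$ is generated by $W$, and its relations are generated by the kernel $\Sigma$ of the surjection $V\otimes W\to I_t$. Hence $\Sym_RM=T/\Sigma T$, and the right hand side is $(T/\Sigma T)_\Delta$. As $\Sigma$ has bidegree $(1,1)$, this is $B/\Sigma B$. So it is the quotient of $\Sym(V\otimes W)$ by $\Sigma$ and the generic minors, which is the left hand side.
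\end{proof}

\begin{thm}\label{2-main}
If $Z\subset\mP^n$ is a local complete intersection and $t$ satisfies \eqref{bound}, then $J_t=I_2(\Omega_t)$. Moreover, $\kk[I_t]=\oplus_{s\ge0}H^0(\cI^s(st))$.
\end{thm}

\begin{proof}
Combine Lemma \ref{2-diagonal} with Theorem \ref{1-torsion}.
\end{proof}

{\bf Remark:} In the setting of \cite{ha}, the entries of the box-shaped matrix are the products $x_i\,x^\beta G_j$, where the $G_j$ generate $I$ and the $x^\beta G_j$ span $I_{t-1}$. Its minors about the coordinate $i$ generate $I_2(\Omega_t)$. So Theorem \ref{2-main} contains H\`a's theorem, and shows that the minors about the other two coordinates are redundant modulo the linear equations.

\begin{center}
{\bf Finite schemes and the Koszul property}
\end{center}

For an arbitrary finite scheme, the equations missing from $I_2(\Omega_t)$ are purely local.

\begin{thm}\label{2-finite}
Let $Z\subset\mP^n$ be any zero-dimensional scheme, and let $t\ge r+1$. For each $s\ge1$,
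\[ \big(J_t/I_2(\Omega_t)\big)_s\cong\bigoplus_{y\in Z}\ker\big(\Sym^s\cI_y\to\cI_y^s\big). \]
In particular, $J_t=I_2(\Omega_t)$ if and only if $Z$ is a local complete intersection.
\end{thm}

\begin{proof}
Let $F$ be the linear resolution of $M$. The higher homology modules of $S^sF$ have dimension at most $1$. By Lemma \ref{1-linear}(a) with $p=0,1$, we get $(\Sym^sM)_{st}=H^0((\Sym^s\cI)(st))$. The kernel of $\Sym^s\cI\to\cO_{\mP^n}$ is supported on $Z$, so the formula follows from Lemma \ref{2-diagonal}.

The local kernels vanish for a complete intersection, by Lemma \ref{1-global}. Conversely, suppose that they vanish at $y$ for all $s$. Then $\oplus_s\cI_y^s/\mm_y\cI_y^s$ is a polynomial ring in as many variables as $\cI_y$ has minimal generators. Its dimension, the analytic spread of $\cI_y$, is at most $n$. So $\cI_y$ is generated by $n$ elements.
\end{proof}

For a finitely generated graded $B$-module $L$, let $\reg_BL=\sup\{j-i\mid\Tor_i^B(L,\kk)_j\ne0\}$, and let $\reg L$ be its usual regularity, defined by local cohomology. We need the following facts.
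\begin{enumerate}
\item[(i)] $B$ is Koszul, and $\reg_BT(-a,-b)_\Delta=\max\{a,b\}$ (\cite[proof of Theorem 6.2]{chtv}, \cite[Proposition 2.2]{cc}).
\item[(ii)] $\reg_BL\le\reg L$ (\cite[Theorem 1]{ae}).
\item[(iii)] A graded quotient ring $A$ of $B$ with $\reg_BA\le1$ is Koszul (\cite[Lemma 2.1]{cc}).
\item[(iv)] $B$ has property $N_3$ as a quotient of $\Sym(V\otimes W)$ (\cite{la}, \cite{pw}).
\end{enumerate}

\begin{thm}\label{2-koszul}
Let $Z$ be a local complete intersection whose components are of dimension $0$ or of codimension at most $2$, and let $t\ge r+1$. Then $A=\kk[I_t]$ has a linear resolution over $B$. It is a Koszul algebra with property $N_3$.
\end{thm}

\begin{proof}
Let $F$ be the linear resolution of $M(t-1)$, and let $\Phi=\oplus_sS^sF$, bigraded by the internal degree and by $s$. This is a complex of $T$-modules. Its term $\Phi_j$ is a finite direct sum of modules $T(-j,-b)$ with $b\le j$, so $\reg_B(\Phi_j)_\Delta\le j$ by (i). Put $H_j=H_j(\Phi_\Delta)$. By Lemma \ref{2-diagonal} and Theorem \ref{2-main}, $H_0=A$. We claim that
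\begin{equation}\label{regH}
\reg H_j\le j+1\qquad\text{for }j\ge1.
\end{equation}

We first prove the analogous bound for $L_j=\oplus_sH_j(S^sK)$, where $\dim U=n$. This is a module over the copy of $\Sym U$ generated by $1\otimes U\subset K_0$, graded by $s$. Let $\Psi_i=\oplus_s\big((S^sK)_i\big)_{s+j}$. It is a free $\Sym U$-module generated in degrees at most $i$, and it is zero for $i>j$. By Lemma \ref{1-model}(a) and (b), the sequence
\[ 0\to L_j\to\Psi_j\to\cdots\to\Psi_0\to\bigoplus_{s\ge0}S^{s+j}U\to0 \]
is exact. The last module has regularity $0$, so $\reg L_j\le j+1$.

The higher homology sheaves of $S^s\cF$ are supported on the isolated points of $Z$, by Lemmas \ref{1-model}(b) and \ref{1-global}. Lemma \ref{1-linear}(a), with $a=0$ and $p=0,1$, then shows that
\[ (H_j)_s=H_j(S^sF)_s=H^0\big(\cH_j(S^s\cF)(s)\big)\qquad\text{for }s\ge j+1. \]
Trivialize $\cO(1)$ near each isolated point $y$. A homotopy equivalence between $\cF_y$ and $K\otimes_P\cO_{\mP^n,y}$ induces a map of their symmetric algebras that is bijective on homology. So we obtain an isomorphism of $B$-modules
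\[ (H_j)_{\ge j+1}\cong\bigoplus_y\,(L_j\otimes_\kk\cO_{Z,y})_{\ge j+1}. \]
Filter $\cO_{Z,y}$ by the powers of its maximal ideal. The resulting quotients of $L_j\otimes\cO_{Z,y}$ are direct sums of copies of $L_j$. On them $B$ acts through the surjection $B\to\Sym U$ induced by $I_t\to\cI_y/\mm_y\cI_y=U$. Hence $\reg\,(H_j)_{\ge j+1}\le j+1$. The quotient $H_j/(H_j)_{\ge j+1}$ lives in degrees at most $j$, and \eqref{regH} follows.

Consider now the spectral sequence
\[ E^2_{p,j}=\Tor_p^B(H_j,\kk)\Rightarrow\Tor^B_{p+j}(\Phi_\Delta,\kk). \]
Since $\reg_B(\Phi_j)_\Delta\le j$ for all $j$, the limit $\Tor_p^B(\Phi_\Delta,\kk)$ lives in degrees at most $p$. The differentials leaving $E_{p,0}$ land in the terms $E_{p-j-1,j}$ with $j\ge1$. By \eqref{regH} and (ii), these also live in degrees at most $p$. No differential enters $E_{p,0}$. Therefore $\reg_BA=0$, and $A$ is Koszul by (iii).

Finally, let $Q=\Sym(V\otimes W)$. By (iv) and the spectral sequence
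\[ \Tor_p^B\big(A,\Tor_q^Q(B,\kk)\big)\Rightarrow\Tor^Q_{p+q}(A,\kk), \]
the module $\Tor_i^Q(A,\kk)$ lives in degrees at most $i+1$ for $i\le3$. The same holds for its direct summand $\Tor_i^{\Sym(I_t)}(A,\kk)$. This is property $N_3$.
\end{proof}

{\bf Remark:} One cannot replace $N_3$ by $N_4$. For three non-collinear points in $\mP^2$ and $t=3=r+1$, we get the del Pezzo surface of degree $6$ in $\mP^6$, whose resolution ends with a generator of degree $6$ at the fourth step.

\begin{center}
{\bf Optimality of the bounds}
\end{center}

In the plane, the bound $r+1$ is exact for each individual set of points.

\begin{pro}\label{2-plane}
Let $Z\subset\mP^2$ be a finite set, and suppose that $I_t$ is very ample on the blowup of $\mP^2$ along $Z$. The following are equivalent:
\begin{enumerate}
\item[(a)] $t\ge r+1$;
\item[(b)] $J_t=I_2(\Omega_t)$;
\item[(c)] $\Lambda_t$ is the zero set of $I_2(\Omega_t)$.
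\end{enumerate}
\end{pro}

\begin{proof}
By Theorem \ref{2-main}, we need only show that (c) implies (a). The surface $\Lambda_t$ is smooth and is not a plane, so it is not a cone. By (c), the entries of $\Omega_t$ must then span $I_t$. Since $I_t$ is very ample on the blowup, it generates $\cI(t)$, so $W$ generates $\cI(t-1)$. We get an exact sequence
\[ 0\to\cE\to W\otimes\cO_{\mP^2}\to\cI(t-1)\to0, \]
in which $\cE$ is locally free and $H^0(\cE(1))=\Sigma:=\ker(V\otimes W\to I_t)$.

The zero set of $I_2(\Omega_t)$ is the intersection of $\mP^2\times\mP(W)$ with the linear space defined by $\Sigma$. Its fibre over $y\in\mP^2$ is the projective space of the cokernel of the evaluation map $\Sigma\to W$ at $y$. By (c), the general fibre is a point. This means that $\cE(1)$ is generated by its sections at a general point, so $\Hom(\cE(1),\cO(-1))=0$. By Serre duality $H^2(\cE(-1))=0$, and hence $H^1(\cI(t-2))=0$. Also $H^2(\cI(t-3))=H^2(\cO(t-3))=0$. Thus $r\le t-1$.
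\end{proof}

In higher dimension we rule out all matrices at once. Every $2\times2$ minor of a matrix or box-shaped matrix of linear forms has the shape $\ell_1\ell_2-\ell_3\ell_4$.

\begin{lemma}\label{2-rank}
Suppose that $I$ is prime, that $t\ge r$, and that $\Sym^2_RI\to R$ is not injective in degree $2t$. Then $(J_t)_2$ is not spanned by its elements of the shape $\ell_1\ell_2-\ell_3\ell_4$.
\end{lemma}

\begin{proof}
Since $I$ is generated in degrees at most $t$, the map $\theta:S^2(I_t)\to(\Sym^2_RI)_{2t}$ is surjective. So $\theta((J_t)_2)\ne0$, and it suffices to show that $\theta$ kills each $\ell_1\ell_2-\ell_3\ell_4\in J_t$.

Regard the $\ell_i$ as forms in $I_t$, so that $\ell_1\ell_2=\ell_3\ell_4$ in $R$. We may assume that they are all nonzero. By unique factorization,
\[ \ell_1=ab,\qquad\ell_2=cd,\qquad\ell_3=ac,\qquad\ell_4=bd \]
for some forms $a,b,c,d$. As $I$ is prime, either $a,d\in I$ or $b,c\in I$. In the first case both $\ell_1\cdot\ell_2$ and $\ell_3\cdot\ell_4$ equal $bc\,(a\cdot d)$ in $\Sym^2_RI$. In the second case both equal $ad\,(b\cdot c)$.
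\end{proof}

\begin{thm}\label{2-sharp}
Let $r\ge2$ and $\delta\ge1$. Let $\Gamma\subset\mP^4$ be defined by the $r\times r$ minors of a general symmetric $(r+1)\times(r+1)$ matrix of linear forms, and let $Z=\Gamma\times\mP^{\delta-1}\subset\mP^{5\delta-1}$ in the Segre embedding. Then $Z$ is smooth and irreducible, of dimension $\delta$ and regularity $r$. If $r\le t<(3r-1)/2$, then $J_t$ is not generated by quadrics of the shape $\ell_1\ell_2-\ell_3\ell_4$.
\end{thm}

\begin{proof}
Suppose first that $\delta=1$. Symmetric matrices of corank at least $3$ form a set of codimension $6$, and those of corank $2$ form a smooth locus of codimension $3$. So $\Gamma$ is a smooth curve, along which the matrix has corank $2$. By J\'ozefiak \cite{jo}, the ideal $I$ of $r\times r$ minors is perfect, with a linear resolution $F$. Hence $I$ is saturated, $\reg I=r$, and $\Gamma$ is connected and projectively normal. In particular $I$ is prime.

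Let $\cK$ be the rank two kernel of the symmetric map $\cO_\Gamma^{r+1}\to\cO_\Gamma(1)^{r+1}$. The normal space to the corank $2$ locus is the space of quadratic forms on the kernel (cf. \cite{ht}), so the normal bundle of $\Gamma$ is $\cN^*=(S^2\cK^*)(1)$. The bundle $\cV=\cO_\Gamma^{r+1}/\cK$ has rank $r-1$ and determinant $\det\cK^*$, and the matrix induces an isomorphism $\cV\cong\cV^*(1)$. Therefore
\[ (\det\cK^*)^2=\cO_\Gamma(r-1),\qquad(\det\cN^*)^2=(\det\cK^*)^6(6)=\cO_\Gamma(3r+3). \]
Since $\omega_\Gamma=(\det\cN^*)(-5)$, Serre duality gives
\[ H^1\big(\Gamma,\we^3\cN(m)\big)^*=H^0\big(\Gamma,\cO_\Gamma(3r-2-m)\big). \]
This is nonzero for $m\le3r-2$.

By Lemmas \ref{1-model}(c) and \ref{1-global}, $\cH_1(S^2\cF)=\we^3\cN$. Lemma \ref{1-linear}(b), applied to $S^2F$, shows that $H^0_\mm(\Sym^2I)_m$ maps onto $H^1(\we^3\cN(m))$ for $m\ge2r$. Thus $\Sym^2I\to R$ has a nonzero kernel in every degree $m$ with $2r\le m\le3r-2$. Taking $m=2t$, we conclude by Lemma \ref{2-rank}.

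Now let $\delta\ge2$. By the K\"unneth formula, $Z$ is projectively normal and $H^p(\cO_Z(r-1-p))=0$ for $p\ge1$. So $\reg I_Z\le r$. Let $R'=\kk[x_0,\ldots,x_4]$, and let $x_{ij}$ ($0\le i\le4$, $1\le j\le\delta$) be the Segre coordinates. Define $\iota:R'\to R$ by $x_i\mapsto x_{i1}$, and define $\pi:R\to R'$ by $x_{i1}\mapsto x_i$ and $x_{ij}\mapsto0$ for $j>1$. Then
\[ \pi\iota=\mathrm{id},\qquad\iota(I_\Gamma)\subset I_Z,\qquad\pi(I_Z)\subset I_\Gamma. \]
It follows that $I_Z$ has minimal generators of degree $r$, so $\reg I_Z=r$. It also follows that $\iota$ induces an injection $\Sym^2_{R'}I_\Gamma\to\Sym^2_RI_Z$, compatible with the maps to $R'$ and $R$. So $\Sym^2I_Z\to R$ is not injective in degree $2t$, and Lemma \ref{2-rank} applies again.
\end{proof}

{\bf Remark:} The first case in which $t=r+1$ fails is $r=4$, where $\Gamma\subset\mP^4$ is defined by the $4\times4$ minors of a symmetric $5\times5$ matrix. The blowup of $\mP^4$ along $\Gamma$ is embedded by $I_5$, but its ideal is not generated by $2\times2$ minors. For every $t\ge6$, the ideal $J_t$ is generated by the minors of $\Omega_t$.

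\begin{thebibliography}{99}

\bibitem{akm} H. Ananthnarayan, N. Kumar and V. Mukundan, {\it Diagonal subalgebras of residual intersections}, Proc. Amer. Math. Soc. {\bf 148} (2020), 41--52.

\bibitem{ae} L. L. Avramov and D. Eisenbud, {\it Regularity of modules over a Koszul algebra}, J. Algebra {\bf 153} (1992), 85--90.

\bibitem{be} A. Bernardi, {\it Ideals of varieties parameterized by certain symmetric tensors}, arXiv:0705.1942.

\bibitem{cc} G. Caviglia and A. Conca, {\it Koszul property of projections of the Veronese cubic surface}, arXiv:1203.1949.

\bibitem{ch} M. Chardin, {\it On the behavior of Castelnuovo-Mumford regularity with respect to some functors}, arXiv:0706.2731.

\bibitem{co} A. Conca, {\it Regularity jumps for powers of ideals}, in: Commutative Algebra, Lect. Notes Pure Appl. Math. {\bf 244} (2006), 21--32.

\bibitem{chtv} A. Conca, J. Herzog, N. V. Trung and G. Valla, {\it Diagonal subalgebras of bigraded algebras and embeddings of blow-ups of projective spaces}, Amer. J. Math. {\bf 119} (1997), 859--901.

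\bibitem{ehl} L. Ein, H. T. H\`a and R. Lazarsfeld, {\it Saturation bounds for smooth varieties}, arXiv:2104.01218.

\bibitem{eg} D. Eisenbud and S. Goto, {\it Linear free resolutions and minimal multiplicity}, J. Algebra {\bf 88} (1984), 89--133.

\bibitem{ehu} D. Eisenbud, C. Huneke and B. Ulrich, {\it The regularity of Tor and graded Betti numbers}, Amer. J. Math. {\bf 128} (2006), 573--605.

\bibitem{gg} A. V. Geramita and A. Gimigliano, {\it Generators for the defining ideal of certain rational surfaces}, Duke Math. J. {\bf 62} (1991), 61--83.

\bibitem{gl} A. Gimigliano and A. Lorenzini, {\it Blowing up determinantal space curves and varieties of codim 2}, arXiv:alg-geom/9612014.

\bibitem{ha} H. T. H\`a, {\it Box-shaped matrices and the defining ideal of certain blowup surfaces}, arXiv:math/0210251.

\bibitem{ht} J. Harris and L. W. Tu, {\it On symmetric and skew-symmetric determinantal varieties}, Topology {\bf 23} (1984), 71--84.

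\bibitem{jo} T. J\'ozefiak, {\it Ideals generated by minors of a symmetric matrix}, Comment. Math. Helv. {\bf 53} (1978), 595--607.

\bibitem{la} A. Lascoux, {\it Syzygies des vari\'et\'es d\'eterminantales}, Adv. Math. {\bf 30} (1978), 202--237.

\bibitem{niu} W. Niu, {\it Some results on asymptotic regularity of ideal sheaves}, arXiv:1106.2585.

\bibitem{pw} P. Pragacz and J. Weyman, {\it Complexes associated with trace and evaluation. Another approach to Lascoux's resolution}, Adv. Math. {\bf 57} (1985), 163--207.

\bibitem{ss} J. Sidman and G. G. Smith, {\it Linear determinantal equations for all projective schemes}, arXiv:0910.2424.

\bibitem{we} J. Weyman, {\it Resolutions of the exterior and symmetric powers of a module}, J. Algebra {\bf 58} (1979), 333--341.

\end{thebibliography}

\end{document}
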